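\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ex}{^{\rm ex}}
\newcommand{\Ein}{E_{\rm in}}
\newcommand{\Eout}{E_{\rm out}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Thin film limits for Ginzburg--Landau]{Thin film limits for Ginzburg--Landau: the optimal error, and all penetration depths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of parameters in which a thin superconducting film in an oblique magnetic field is described by the two-dimensional energy of Alama, Bronsard and Galv\~ao-Sousa. For thickness $\eps$, coherence length $1/\kappa$ and penetration depth $\lambda$, the largest relative error in the ground state energy, over all constant applied fields, is comparable to $\min\{1,\eps+\kappa^2\eps^2+\eps/\lambda^2\}$. We then derive two planar energies which together cover the whole range $\kappa\eps\ll1$, uniformly in $\lambda$ and in the field. One is Pearl's nonlocal model. The other is a free boundary problem for the modulus of the order parameter, involving the torsional rigidity of the half-Laplacian. For fixed $\kappa$ this identifies the $\Gamma$-limit along a subsequence of any sequence of penetration depths and applied fields.
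\end{abstract}

\maketitle

\section{Introduction}

Let $\omega\subset\R^2$ be a bounded Lipschitz domain, and let $f,g$ be Lipschitz functions on $\overline\omega$ with $\inf(g-f)>0$. We study a superconducting film
\[
\Omega_\eps=\{(x,z):\ x\in\omega,\ \eps f(x)<z<\eps g(x)\}
\]
in a constant applied field $H=(H',H_3)\in\R^3$. We write $d=g-f$ for its rescaled thickness and $m=(f+g)/2$ for the height of its midsurface. With $\nabla_A=\nabla-iA$, the Ginzburg--Landau energy of an order parameter $u$ and a vector potential $A$ is
\[
E(u,A)=\frac1{2\eps}\int_{\Omega_\eps}\Big(|\nabla_Au|^2+\frac{\kappa^2}2(1-|u|^2)^2\Big)
+\frac\Lambda2\int_{\R^3}|\curl A-H|^2,\qquad \Lambda=\frac{\lambda^2}{\eps}.
\]
Here $1/\kappa$ is the coherence length, $\lambda$ the penetration depth, and $\Lambda$ is, up to a factor of order one, the Pearl length. For $\lambda=1$ this is the energy studied by Alama, Bronsard and Galv\~ao-Sousa \cite{ABG}. For other $\lambda$, a dilation turns it into a multiple of their energy for the film $\lambda^{-1}\Omega_\eps$, with Ginzburg--Landau parameter $\kappa\lambda$.

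Put $x^\perp=(-x_2,x_1)$ and
\[
p=\eps(H_2,-H_1),\qquad a\ex=\tfrac12H_3x^\perp+mp,\qquad A\ex=\big(\tfrac12H_3x^\perp+z(H_2,-H_1),\,0\big).
\]
We call $(u,A)$ \emph{admissible} if $u\in H^1(\Omega_\eps;\C)$, $|u|\le1$, and $\alpha=A-A\ex$ is a divergence-free element of $\dot H^1(\R^3;\R^3)$. Then $\int|\curl\alpha|^2=\int|\nabla\alpha|^2$. Truncation and change of gauge do not increase $E$, so test configurations need not satisfy $|u|\le1$ or $\operatorname{div}\alpha=0$. For $v\in H^1(\omega;\C)$ with $|v|\le 1$ and a planar field $a$, let
\[
G(v,a)=\frac12\int_\omega d\,\Big(|(\nabla-i(a\ex+a))v|^2+\frac{d^2|p|^2}{12}|v|^2+\frac{\kappa^2}2(1-|v|^2)^2\Big),\qquad I(v)=G(v,0).
\]

Chapman, Du and Gunzburger \cite{CDG} derived $I$ for bounded applied fields. The main theorem of \cite{ABG} says that $E$ $\Gamma$-converges to $I$ when $\eps\to0$ with $\lambda=1$ and $\kappa$, $p$, $H_3$ fixed. (Their limits also contain Cosserat vectors. These enter through additive squares, and we minimize them out.) That theorem gives no rate. The sequel \cite{ABG2} lets $\kappa\to\infty$ with $|p|,|H_3|=O(\log\kappa)$, and points out that for stronger fields the relation between $\kappa$ and $\eps$ must matter. Our first result gives the optimal error for all values of the parameters.

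Throughout, $\kappa\ge\kappa_0$ for a fixed $\kappa_0>0$, and $c,C$ are positive constants depending only on $\omega,f,g,\kappa_0$.

\begin{theorem}\label{thm:A}
Let $\eps\le c$, $\lambda>0$, and $\delta=\min\{1,\ \eps+\kappa^2\eps^2+\eps/\lambda^2\}$. Then $\inf E\le\inf I$ for every $H$, and
\[
c\,\delta\ \le\ \sup_{H\ne0}\Big(1-\frac{\inf E}{\inf I}\Big)\ \le\ C\,\delta .
\]
\end{theorem}

In the setting of \cite{ABG} the optimal rate is therefore $\eps$. Moreover, $I$ gives the ground state energy for all fields, up to and beyond the upper critical field, if and only if $\kappa\eps\to0$ and $\Lambda\to\infty$. We remove the second condition by replacing $I$ with one of two other planar energies.

\subsection*{Weak screening}
Let $[\phi]^2=\int_{\R^2}|k||\hat\phi(k)|^2\,dk$ be the squared norm of $\dot H^{1/2}(\R^2)$. The induced field is retained in
\[
P(v,a)=G(v,a)+\Lambda[a]^2,\qquad a\in\dot H^{1/2}(\R^2;\R^2).
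\]
The nonlocal term goes back to Pearl \cite{Pearl}. Chapman and Heron \cite{CH} obtained models of this type by formal asymptotics, and singled out the parameter $\Lambda$.

\subsection*{Strong screening}
For small $\Lambda$ the field is expelled from the superconducting part of the film, and only the modulus $\rho\in H^1(\omega;[0,1])$ survives. The natural measures of the two field components are
\[
\gamma=\min\{\eps,\lambda\}\,|H'|,\qquad \beta=\sqrt\Lambda\,|H_3|.
\]
For bounded measurable $V\subset\R^2$, the torsional rigidity of the half-Laplacian is
\[
T(V)=\sup\Big\{2\int\phi-[\phi]^2:\ \phi\in\dot H^{1/2}(\R^2),\ \phi=0\text{ a.e. outside }V\Big\}.
\]
Set $\mathcal T(\rho)=\sup_{s>0}T(\{\rho>s\})$ and $\Theta(s)=1-\frac{\tanh s}{s}$, and define
\begin{gather*}
F(\rho)=\frac12\int_\omega d\,\Big(|\nabla\rho|^2+\frac{\kappa^2}2(1-\rho^2)^2\Big),\qquad
W(x,s)=\frac{d\,\lambda^2|H'|^2}{2}\,\Theta\Big(\frac{\eps d\,s}{2\lambda}\Big),\\
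M(\rho)=F(\rho)+\int_\omega W(x,\rho)+\beta^2\,\mathcal T(\rho).
\end{gather*}
The function $\Theta$ appears in Ginzburg and Landau's computation for an infinite slab in a parallel field \cite{GL}; see \cite{BH} for rigorous work on that one-dimensional problem.

\begin{theorem}\label{thm:B}
Let $n_\omega$ be the number of holes of $\omega$. For every $H\in\R^3$:
\begin{enumerate}
\item[(i)] if $\theta:=\eps+\kappa^2\eps^2+\eps^2/\lambda^2\le c$, then $|\inf E-\inf P|\le C\theta\inf P$;
\item[(ii)] if $\sigma:=\kappa(\eps+\Lambda)\le c$, then $|\inf E-\inf M|\le C\sigma^{1/20}\inf M+Cn_\omega\Lambda$.
\end{enumerate}
\end{theorem}

For any $\lambda$, either $\eps/\lambda\le(\kappa\eps)^{1/4}$ or $\kappa\Lambda\le(\kappa\eps)^{1/2}$. So the theorem covers \emph{every} penetration depth and \emph{every} applied field, as soon as the film is thin compared with the coherence length. The term $n_\omega\Lambda$ comes from flux quantization in the holes. We do not claim that the exponent $1/20$ is optimal.

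\subsection*{The $\Gamma$-limits}
Fix $\kappa$, let $\eps_n\to0$, and let $\lambda_n$ and $H_n$ be arbitrary. Along a subsequence, exactly one of the following occurs.
\begin{itemize}
\item The field is supercritical: $\gamma_n+\min\{1,\sqrt{\Lambda_n}\}|H_{3,n}|\to\infty$. Only the normal state survives (Theorem~\ref{thm:super}).
\item This quantity is bounded and $\Lambda_n\to\Lambda_0\in(0,\infty]$. The limit is Pearl's model, or $I$ if $\Lambda_0=\infty$ (Theorem~\ref{thm:weak}).
\item It is bounded and $\Lambda_n\to0$. The limit has the form $M$, with a potential determined by $\lim\lambda_n/\eps_n\in[0,\infty]$ (Theorem~\ref{thm:strong}).
\end{itemize}
The regimes of \cite{ABG} are those with $\lambda_n=1$.

Thick type-I plates were studied by Conti, Otto and Serfaty \cite{COS}, and by these authors with Goldman \cite{CGOS}, who obtain a branched transport limit. As in those papers, we express the Meissner effect through the curl of the supercurrent. The idea of a two-sided comparison with a planar energy, uniform in the parameters, appears for a dipolar model in Muratov \cite{Mur}. The main new step here is Lemma~\ref{lem:reg}, which replaces an arbitrary superconducting set by one that is regular at a scale between $\eps+\Lambda$ and $1/\kappa$.

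\section{Minimizers of the limit energies}

We first describe some features of the strongly screened limit, for fixed $\kappa$. If $\lambda/\eps\to\ell$ and $\gamma$ converges, then $W$ converges to
\begin{equation}\label{Wl}
W_\ell(x,s)=\frac{\gamma^2d}{2}\times
\begin{cases}
d^2s^2/12,&\ell=\infty,\\
\max\{1,\ell^2\}\,\Theta\big(ds/(2\ell)\big),&0<\ell<\infty,\\
\mathbf 1_{\{s>0\}},&\ell=0,
\end{cases}
\end{equation}
locally uniformly in $s>0$. Let $M_\ell$ be $M$ with $W_\ell$ in place of $W$. By Theorem~\ref{thm:strong}, the moduli of minimizers of $E$ accumulate at minimizers of $M_\ell$.

\medskip\noindent{\bf Parallel fields.} Let $\beta=0$, $d\equiv1$, $0<\ell<\infty$ and $h=\lim\eps|H'|$. Minimizers of $M_\ell$ are constants, which minimize
\[
\frac{\kappa^2}4(1-s^2)^2+W_\ell(s)=\frac{\kappa^2}4+\Big(\frac{h^2}{24}-\frac{\kappa^2}2\Big)s^2+\Big(\frac{\kappa^2}4-\frac{h^2}{240\,\ell^2}\Big)s^4+O(s^6).
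\]
The energy $I$ predicts the normal state for $h\ge\sqrt{12}\,\kappa$. If $\ell<1/\sqrt5$, however, the quartic coefficient is negative at that field, so superconductivity persists beyond it. This is the classical criterion $\eps>\sqrt5\,\lambda$ of \cite{GL} for a first-order transition. For $\ell=0$ and $\beta=0$, $M_0$ is a functional of Alt--Caffarelli type \cite{AC}. Whatever the profile $d$, its minimizer jumps from $1$ to $0$ at $\gamma=\kappa/\sqrt2$.

\medskip\noindent{\bf Perpendicular fields.} Let $\gamma=0$. The term $\beta^2\mathcal T(\rho)$ is the energy needed to divert the field around $\{\rho>0\}$. Since $M_\ell(1)=\beta^2T(\omega)$, the normal state is not minimizing for small $\beta$. It is minimizing for large $\beta$, by Theorem~\ref{thm:super}. The critical perpendicular field is thus of order $\sqrt\eps/\lambda$, while under weak screening it stays bounded.

\section{Weak screening case}

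We first fix notation for the rest of the paper. Extend $m$ and $d$ to bounded Lipschitz functions on $\R^2$ with $\inf d>0$, and put
\[
t=\frac{z/\eps-m}{d},\qquad R=\sup(|m|+d),\qquad \Sigma=\{|z|<R\eps\}.
\]
Then $\Omega_\eps=\{x\in\omega,\ |t|<\frac12\}\subset\Sigma$, and
\[
\nabla t=(\eps d)^{-1}(-\eps\nabla m-\eps t\nabla d,\,1),\qquad A\ex=(a\ex+t\,d\,p,\,0).
\]
We write $\langle w\rangle=\eps^{-1}\int_{\Omega_\eps}w=\int_\omega d(x)\int_{-1/2}^{1/2}w\,dt\,dx$ and $\|w\|^2=\langle|w|^2\rangle$. The planar $L^2$ norm is $\|\cdot\|_2$, and $(\cdot,\cdot)$ is the real inner product on $\C$ or $\C^2$. Differentiation in $x$ at fixed $t$ and at fixed $z$ differ by $O(\eps|\partial_zw|)$. Hence the vertical mean $\bar w=\int_{-1/2}^{1/2} w\,dt$ satisfies
\begin{equation}\label{poinc}
\|w-\bar w\|\le C\eps\|\partial_zw\|,\qquad \|\nabla\bar w\|\le(1+C\eps)\|\nabla w\|.
\end{equation}
Let $\zeta_s=\min\{1,\dist(x,\partial\omega)/s\}$ on $\omega$, and fix $\xi_0\in C_c^\infty(\R^3)$ equal to $1$ on $\omega\times[-R,R]$.

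Recall that $[\phi]^2$ is the least Dirichlet integral of an extension of $\phi$ to a half-space, and is a multiple of $\iint|\phi(x)-\phi(y)|^2|x-y|^{-3}$. Also $\|\phi\|_{L^4}\le C[\phi]$ and $[\phi]^2\le\|\phi\|_2\|\nabla\phi\|_2$. Given a planar field $a$, let $a^\sharp$ equal $(a(x),0)$ in $\Sigma$, extended harmonically to both sides. Then
\begin{equation}\label{N}
\frac\Lambda2\int_{\R^3}|\curl a^\sharp|^2\le\frac\Lambda2\int_{\R^3}|\nabla a^\sharp|^2=\Lambda\big([a]^2+R\eps\|\nabla a\|_2^2\big)=:\mathcal N(a).
\end{equation}
We often use
\begin{equation}\label{young}
|X+Y|^2\ge(1-s)|X|^2-s^{-1}|Y|^2,\qquad 0<s<1.
\end{equation}
When a hypothesis involves a number $K$, the constants $c,C$ may depend on $K$.

\begin{theorem}\label{thm:weak}
Fix $\kappa$. Let $\eps_n\to0$, $\Lambda_n\to\Lambda_0\in(0,\infty]$, $p_n\to p$ and $H_{3,n}\to H_3$.
\begin{enumerate}
\item[(i)] Every admissible sequence of bounded energy has a subsequence with $\|u_n-v\|\to0$ and $\alpha_n\wto\alpha$ in $\dot H^1$, for some $v\in H^1(\omega;\C)$ with $|v|\le1$.
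\item[(ii)] For this convergence, the $\Gamma$-limit of the energies is
\[
G\big(v,\alpha'(\cdot,0)\big)+\frac{\Lambda_0}2\int_{\R^3}|\curl\alpha|^2,
\]
with the convention $\infty\cdot0=0$.
\end{enumerate}
\end{theorem}

\subsection{The lower bound}
Given $\alpha$, let $a_3(x)$ be the mean of $\alpha_3(x,\cdot)$ over $(-R\eps,R\eps)$, and put
\[
a=\tfrac12\big(\alpha'(\cdot,R\eps)+\alpha'(\cdot,-R\eps)\big),\qquad
\mathcal R=\alpha-(a,0)-\nabla(za_3)=(\alpha'-a-z\nabla a_3,\ \alpha_3-a_3).
\]
The Poincar\'e and Jensen inequalities in $z$ give
\begin{equation}\label{rem}
\|\mathcal R\|^2\le C\eps\int_\Sigma|\nabla\alpha|^2=C\frac{\eps^2}{\lambda^2}\,\Lambda\int_\Sigma|\nabla\alpha|^2 .
\end{equation}

\begin{proposition}\label{prop:wl}
Let $\theta\le c$ and $|p|\le K\kappa$. For every admissible $(u,A)$ there is $v\in H^1(\omega;\C)$ with $|v|\le1$ such that
\[
E(u,A)\ge(1-C\theta)\,G(v,a)+\frac\Lambda2\int_{\R^3\setminus\Sigma}|\nabla\alpha|^2\ge(1-C\theta)P(v,a)
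\]
and $\|u-v\|\le C\eps\big(E(u,A)^{1/2}+\|\nabla\alpha\|_{L^2}\big)$.
\end{proposition}

\begin{proof}
Let $U=ue^{-iza_3}$, let $v$ be its vertical mean, and put $w=U-v$. Let $D=\nabla_x-i(a\ex+a)$, with the derivative taken at fixed $t$. We apply \eqref{young} twice, with $s=C_1\theta$ and $C_1$ large.

The first application removes $\mathcal R$ from the covariant derivative. By \eqref{rem}, the error is absorbed by the magnetic energy in $\Sigma$. The second removes three terms: the difference between derivatives at fixed $z$ and at fixed $t$, the term $t\,d\,p\,w$, and $\kappa(|U|^2-|v|^2)$. By \eqref{poinc}, each has squared norm at most $C\theta\|\partial_zU\|^2$. Thus
\[
2E\ge(1-2s)\Big(\|Dv+Dw-it\,d\,p\,v\|^2+\frac{\kappa^2}2\|1-|v|^2\|^2\Big)+\frac12\|\partial_zU\|^2+\Lambda\int_{\R^3\setminus\Sigma}|\nabla\alpha|^2 .
\]
The field $Z=Dw-it\,d\,p\,v$ has zero mean in $t$, so it is orthogonal to $Dv$. Use $|Z|^2\ge2(Z,Y)-|Y|^2$ with $Y=-i\zeta_\eps t\,d\,p\,v$, and integrate the term $(Dw,Y)$ by parts in $x$. Since $\{\zeta_\eps<1\}$ has area $O(\eps)$ and $|v|\le1$,
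\begin{align*}
\|Z\|^2&\ge\frac{|p|^2}{12}\int_\omega d^3|v|^2-C\eps|p|^2-C|p|\,\|w\|\big(\|Dv\|+\eps^{-1/2}\big)\\
&\ge\frac{|p|^2}{12}\int_\omega d^3|v|^2-C\eps|p|^2-C\theta\|Dv\|^2-\frac14\|\partial_zU\|^2 .
\end{align*}
Pointwise, $|p|^2|v|^2+\kappa^2(1-|v|^2)^2\ge c|p|^2$, so $|p|^2\le CG(v,a)$. This proves the first inequality, and also $\|\partial_zU\|^2\le CE$. The second inequality follows from the trace characterization of $[\,\cdot\,]$ and convexity. Finally, $\|u-v\|\le\|w\|+C\eps\|a_3\|_{L^2(\omega)}$, and $\|a_3\|_{L^2(\omega)}\le C\|\nabla\alpha\|_{L^2}$ by the trace inequality.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:wu}
If $\eps/\lambda\le c$, then $\inf E\le(1+C\eps^2/\lambda^2)\inf P$.
\end{proposition}

\begin{proof}
Given $(v,a)$, let $\tilde a=(1+R\eps(-\Delta)^{1/2})^{-1}a$. Integrating in $t$ and using \eqref{N}, we get $E(v,A\ex+\tilde a^\sharp)\le G(v,\tilde a)+\mathcal N(\tilde a)$. Since $\Lambda/\eps=\lambda^2/\eps^2$ is large and $|v|\le1$,
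\[
G(v,\tilde a)\le\Big(1+C\frac{\eps^2}{\lambda^2}\Big)G(v,a)+\frac\Lambda{R\eps}\|a-\tilde a\|_2^2 .
\]
With $y=R\eps|k|$, Plancherel's theorem gives
\[
\mathcal N(\tilde a)+\frac\Lambda{R\eps}\|a-\tilde a\|_2^2=\Lambda\int\frac{1+2y}{(1+y)^2}\,|k||\hat a|^2\le\Lambda[a]^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,(i)]
Here $\eps\le\lambda$, so $\gamma=|p|$. Take $K$ from Theorem~\ref{thm:super}, whose proof uses only Lemma~\ref{lem:flux}. If $|p|\ge K\kappa$, both infima equal $\frac{\kappa^2}4\int_\omega d$. Otherwise apply the two propositions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Bounded energy makes $\alpha_n$ bounded in $\dot H^1$, so along a subsequence $\alpha_n\wto\alpha$. If $\Lambda_0=\infty$, then $\alpha=0$. We have $\|a_n-\alpha_n'(\cdot,0)\|_2\le C\sqrt{\eps_n}$, and the trace is compact, so $a_n\to\alpha'(\cdot,0)$ in $L^2(\omega)$. The functions $v_n$ of Proposition~\ref{prop:wl} are then bounded in $H^1(\omega)$, which gives (i).

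Since $\mathbf 1_{\R^3\setminus\Sigma}\nabla\alpha_n\wto\nabla\alpha$ in $L^2$, the same proposition and weak lower semicontinuity give the $\Gamma$-liminf inequality. For the $\Gamma$-limsup inequality, keep $\alpha$ fixed and take $u_n=ve^{iza_{3,n}}$. The remainder $\mathcal R$ tends to zero by \eqref{rem}, so the energies converge.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have $E(v,A\ex)=I(v)$, so $\inf E\le\inf I$. Also $\inf I>0$ for $H\neq0$.

For the upper bound we may assume that $\delta$ is small, and then $\theta\le\delta$. By \eqref{young} with $s=C/\Lambda$, and $\|a\|_{L^2(\omega)}\le C[a]$, we have $P(v,a)\ge(1-C/\Lambda)I(v)$. Now apply Theorem~\ref{thm:B}\,(i).

For the lower bound we exhibit each of the three sources of error. Below, $v$ is a minimizer of $I$ and $D=\nabla-ia\ex$.

\smallskip\noindent{\it Step 1: the induced field.} Let $H=(0,0,h)$ with $h\to0^+$, and put $e(h)=\inf I\le I(1)\le Ch^2$. Then $|v|\to1$ in $L^2$. Testing $\curl(iv,Dv)=-h|v|^2+O(|Dv|^2)$ against a fixed cutoff gives $e(h)\ge ch^2$ for small $h$. The induced potential $\alpha=-\frac12sh\,\xi_0\,(x^\perp,0)$, with $0<s<1$, shows that
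\[
\inf E\le e((1-s)h)+Cs^2\Lambda h^2 .
\]
Let $h\to0$ along a sequence realizing $\limsup e(h)/h^2$. Then $\limsup\,(\inf E/\inf I)\le(1-s)^2+Cs^2\Lambda$. Optimizing in $s$, the supremum in the theorem is at least $(1+C\Lambda)^{-1}$.

\smallskip\noindent{\it Step 2: the edge.} Let $H_3=0$ and $p=(|p|,0)$ with $|p|\to0$. Then $I(v)\le C|p|^2$ and $|v|\to1$ in $L^2$. Take
\[
u=ve^{it\psi},\qquad \psi=\tau\eps|p|\,x_1d^{-2}(1-\zeta_\eps),\qquad 0<\tau<1 .
\]
Then $\|\psi\|_2\le C\tau|p|\eps^{3/2}$ and $\|\nabla(t\psi)\|^2\le C\tau^2\eps|p|^2$. Expanding the square,
\[
E(u,A\ex)\le I(v)-\frac{|p|}{12}\int_\omega d^2|v|^2\partial_1\psi+C|p|^2(\tau\eps^{3/2}+\tau^2\eps).
\]
By the divergence theorem, $\int_\omega d^2\partial_1\psi=\tau\eps|p|\,(|\omega|+O(\eps))$. Replacing $|v|^2$ by $1$ costs $o(|p|^2)$. For a small fixed $\tau$ and $\eps\le c$, the gain is at least $c\eps|p|^2\ge c\eps\inf I$.

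\smallskip\noindent{\it Step 3: the vertical profile.} We may assume that $\kappa$ exceeds a large constant, since otherwise $\kappa^2\eps^2\le C\eps$. Let $H_3=0$ and $|p|=c_1\kappa$. For small $c_1$, the bound $I(v)\le Cc_1^2\kappa^2$ forces $\int_\omega|v|^2\ge|\omega|/2$. Take $u=v\,(1+\tau(\frac1{12}-t^2))$ with $0<\tau<1$. The function $\frac1{12}-t^2$ is orthogonal to $1$ and $t$, and its integral against $t^2$ is $-\frac1{180}$. Hence
\[
E(u,A\ex)\le I(v)-\frac{\tau|p|^2}{180}\int_\omega d^3|v|^2+C\tau\kappa+C\tau^2(\kappa^2+\eps^{-2}).
\]
The term $C\tau\kappa$ comes from the horizontal part of $\nabla t$. With $\tau=c\min\{1,\kappa^2\eps^2\}$, the gain is at least $c\tau\kappa^2\ge c\tau\inf I$.
\end{proof}

\section{Strong screening case}

\begin{theorem}\label{thm:strong}
Fix $\kappa$. Let $\eps_n\to0$, $\Lambda_n\to0$, $\lambda_n/\eps_n\to\ell\in[0,\infty]$, and let $\gamma_n\to\gamma$ and $\beta_n\to\beta$ with finite limits.
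\begin{enumerate}
\item[(i)] Every admissible sequence of bounded energy has a subsequence with $\||u_n|-\rho\|\to0$, for some $\rho\in H^1(\omega;[0,1])$.
\item[(ii)] For this convergence, the $\Gamma$-limit of the energies is $M_\ell(\rho)$.
\end{enumerate}
\end{theorem}

This theorem and Theorem~\ref{thm:B}\,(ii) follow from a comparison of individual configurations.

\begin{proposition}\label{prop:s}
Let $\sigma\le c$, $\gamma\le K\kappa$, $\beta\le K\kappa^{3/2}$, and put $\eta=\sigma^{1/20}$.
\begin{enumerate}
\item[(i)] For every admissible $(u,A)$ there is $\rho\in H^1(\omega;[0,1])$ with
\[
M(\rho)\le(1+C\eta)E(u,A),\qquad \||u|-\rho\|^2\le C\eta\big(1+E(u,A)/\kappa^2\big).
\]
\item[(ii)] For every $\rho\in H^1(\omega;[0,1])$ there is an admissible $(u,A)$ with
\[
E(u,A)\le(1+C\eta)M(\rho)+Cn_\omega\Lambda,\qquad \||u|-\rho\|^2\le C\eta\big(1+M(\rho)/\kappa^2\big).
\]
\end{enumerate}
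\end{proposition}

\subsection{The Meissner effect}
In this subsection the parameters are arbitrary, with $\eps\le1$. For admissible $(u,A)$, write $\varrho=|u|$, $b=\curl A-H$ and $q=(iu,\nabla_Au)/\varrho^2$. Quotients by $\varrho$ are taken to be zero where $\varrho=0$. Then $E=E_{\rm mod}+\Ein+\Eout$, where
\[
E_{\rm mod}=\tfrac12\|\nabla\varrho\|^2+\tfrac{\kappa^2}4\|1-\varrho^2\|^2,\qquad
\Ein=\tfrac12\|\varrho q\|^2+\tfrac{\lambda^2}2\|b\|^2,\qquad
\Eout=\tfrac\Lambda2\int_{\R^3\setminus\Omega_\eps}|b|^2 .
\]
The next lemma shows that the parallel field is paid for by $\Ein$, and the perpendicular field by $\Eout$.

\begin{lemma}\label{lem:flux}
Let $y=\varrho^2y_0$, where $0\le y_0\in H^1\cap L^\infty(\Omega_\eps)$ vanishes on the lateral boundary. Then
\begin{equation}\label{perp}
\beta\int_\omega\bar y\le(1+C\eps)\,\Eout^{1/2}\,[\bar y]+C\sqrt{\eps+\Lambda}\,\Big(\Ein^{1/2}\|\nabla y/\varrho\|+\gamma\int_\omega\bar y\Big),
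\end{equation}
with $\bar y$ extended by zero. If $y_0$ vanishes on all of $\partial\Omega_\eps$, then
\begin{equation}\label{par}
|H'|\,\langle y\rangle\le\|\varrho q\|\,\|\nabla y/\varrho\|+\|b\|\,\|y\|.
\end{equation}
\end{lemma}

\begin{proof}
In distributions on $\Omega_\eps$ we have $\curl(\varrho^2q)=2\varrho\nabla\varrho\times q-\varrho^2\curl A$, and the right side is integrable. Let $Y$ be a bounded field on $\Omega_\eps$ whose extension by zero has curl in $L^2(\R^3)$. By a partition of unity, inward translation and mollification, $Y$ is a limit of fields in $C_c^\infty(\Omega_\eps)$, boundedly a.e.\ and with the curls converging in $L^2$. So we may test with $Y$. For $X=\varrho^2Y$ this gives
\begin{equation}\label{london}
\int_{\Omega_\eps}H\cdot X=-\int_{\Omega_\eps}\big(q\cdot\curl X+b\cdot X\big).
\end{equation}
The choice $X=y\,(H',0)$ proves \eqref{par}.

For \eqref{perp} take $X=y\nabla t$. This is allowed because $\nabla t$ is normal to the top and bottom faces. We have $\curl X=\nabla y\times\nabla t$. The left side of \eqref{london} is $(H_3+O(\eps|H'|))\int_\omega\bar y$, and the term with $q$ is at most $C\|\varrho q\|\|\nabla y/\varrho\|$. By \eqref{poinc}, replacing $y$ by $\bar y$ in the term with $b$ costs at most $C\eps\|b\|\|\nabla y\|$.

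Let $y^e(x,s)$, $s>0$, be the harmonic extension of $\bar y$. Define $\Phi=t\bar y$ for $|t|\le\frac12$, $\Phi=\frac12y^e(x,z-\eps g)$ for $t>\frac12$, and $\Phi=-\frac12y^e(x,\eps f-z)$ for $t<-\frac12$. Then $\Phi\in\dot H^1(\R^3)$ and
\[
\int_{|t|>1/2}|\nabla\Phi|^2\le\tfrac12(1+C\eps)[\bar y]^2 .
\]
Since $b$ is divergence-free, $\int_{\R^3} b\cdot\nabla\Phi=0$. Therefore
\[
\Big|\int_{\Omega_\eps}\bar y\,b\cdot\nabla t\Big|
=\Big|\int_{|t|>1/2}b\cdot\nabla\Phi+\int_{\Omega_\eps}t\,b\cdot\nabla\bar y\Big|
\le(1+C\eps)\Big(\frac{\Eout}{\Lambda}\Big)^{1/2}[\bar y]+C\eps\|b\|\|\nabla y\|.
\]
Multiply by $\sqrt\Lambda$, and use $\sqrt\Lambda\,\eps=\sqrt\eps\,\lambda$, $\sqrt\Lambda\,\eps|H'|\le\sqrt{\eps+\Lambda}\,\gamma$ and $\varrho\le1$.
\end{proof}

\subsection{Regularization of the superconducting set}
From now until the end of the proof of Proposition~\ref{prop:s}, we assume its hypotheses. Put
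\[
r=\eta^6/\kappa,\qquad L=(\kappa/\eta)^{1/2},\qquad\text{so that}\quad \eps+\Lambda=\eta^{14}r,\quad r\le C\eta^6 .
\]
Let $\chi_j(s)=\min\{1,(s/\eta-j)_+\}$ and $W_\eta(x,s)=\chi_1(s)W(x,s)$. The function $\Theta$ is increasing and comparable to $\min\{1,s^2\}$, and $s\Theta'\le C\Theta$. So for $0\le s\le1$,
\begin{equation}\label{Wb}
c\gamma^2s^2\le W\le C\gamma^2,\qquad |\partial_sW_\eta|\le C\gamma^2/\eta .
\end{equation}
Let $J(\phi)=2\beta\int\phi-[\phi]^2$. For bounded $V$, let $T_L(V)$ be the maximum of $J$ over all $\phi$ that vanish outside $V$ and satisfy $0\le\phi\le L$. The maximizer $\phi$ obeys
\begin{equation}\label{VI}
J(\phi)-J(\phi')\ge[\phi-\phi']^2\qquad\text{for every competitor }\phi'.
\end{equation}
In particular $[\phi]^2\le T_L(V)$ and $\beta\int\phi\le T_L(V)$. We first show that the bound $\phi\le L$ can be dropped after removing a few discs from $V$.

\begin{lemma}\label{lem:punch}
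For every bounded open $V$ there are $N\ge0$ points $x_i$ such that $\hat V=V\setminus\bigcup_i\overline B(x_i,1/\kappa)$ satisfies
\[
\beta^2T(\hat V)+cN/\eta\le T_L(V).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the maximizer for $T_L(V)$. Suppose $\|\phi\|_\infty<L$. By concavity, $\phi$ maximizes $J$ among all bounded nonnegative functions vanishing outside $V$. Taking absolute values and truncating, we get $T_L(V)=\beta^2T(V)$, and $N=0$ will do.

Suppose $\|\phi\|_\infty=L$. For $0\le\psi\in L^1\cap\dot H^{1/2}$ and $\tau>0$ we have $J(\phi)\ge J((\phi-\tau\psi)_+)\ge J(\phi-\tau\psi)$. Letting $\tau\to0$ gives $\int\psi\,(-\Delta)^{1/2}\phi\le\beta\int\psi$. Take for $\psi$ a translate of the Poisson kernel $\mathcal P_s$. Then $-\partial_s(\mathcal P_s*\phi)\le\beta$, so $\phi\le\mathcal P_s*\phi+\beta s$ a.e.

Choose $s=1/(4\kappa)$. Then $\beta s\le K\sqrt\eta\,L/4\le L/8$, so $\mathcal P_s*\phi(x_1)\ge3L/4$ at some point $x_1$. The mass of $\mathcal P_s$ outside $B(0,1/\kappa)$ is at most $1/4$, and $\mathcal P_s\le C\kappa^2$. Hence $\int_B\phi\ge cL/\kappa^2$ for $B=B(x_1,1/\kappa)$. Let $\phi'$ be the maximizer for $V\setminus\overline B$. By \eqref{VI} and the Sobolev and H\"older inequalities,
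\[
T_L(V)-T_L(V\setminus\overline B)\ge c\|\phi\|_{L^4(B)}^2\ge cL^2/\kappa=c/\eta .
\]
Repeat with $V\setminus\overline B$ in place of $V$. Since $T_L\ge0$, the process stops.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $\rho\in H^1(\omega;[0,1])$. There exist
\begin{itemize}
\item a Lipschitz function $\hat\rho:\overline\omega\to[0,1]$,
\item a bounded open set $\hat V$ containing the $r$-neighborhood of $\{\hat\rho>0\}$,
\item a function $\psi\in H^1(\omega;[0,L])$ of compact support in $\omega$, vanishing on $\{\rho\le3\eta\}$,
\end{itemize}
such that, with $S=F(\rho)+\int_\omega W_\eta(x,\rho)+J(\psi)$,
\begin{gather}
F(\hat\rho)+\int_\omega W(x,\hat\rho)+\beta^2T(\hat V)\le(1+C\eta)S,\label{reg1}\\
\gamma^2+[\psi]^2+r\|\nabla\psi\|_2^2\le CS,\qquad \|\hat\rho-\rho\|_2^2\le C\eta(1+S/\kappa^2).\label{reg2}
\end{gather}
\end{lemma}

Note that $S\le M(\rho)$, and that $M(\hat\rho)$ is at most the left side of \eqref{reg1}.

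\begin{proof}
Write $F=F(\rho)$. By \eqref{Wb} and $\gamma\le K\kappa$, we have $\gamma^2\le C\big(F+\int W_\eta(x,\rho)\big)$.

\smallskip\noindent{\it Step 1: smoothing.} Since $\omega$ is Lipschitz, there is a fixed field $\mathbf n\in C_c^\infty(\R^2;\R^2)$, pointing transversally inward on $\partial\omega$, such that $\Psi(x)=x+r\mathbf n(x)$ satisfies $B(\Psi(x),4r)\subset\omega$ for all $x\in\omega$ and small $r$. Let $j_r$ be a standard mollifier supported in $B(0,r)$, and put
\[
\rho_r=(j_r*\rho)\circ\Psi,\qquad \rho_1=\frac{(\rho_r-6\eta)_+}{1-6\eta}.
\]
Extending $\rho$ to $\R^2$ with control of its gradient, we get
\begin{equation}\label{osc}
\iint_{x,y\in\omega,\ |x-y|<Cr}|\rho(x)-\rho(y)|^2\le Cr^4F,\qquad\text{hence}\qquad\|\rho_r-\rho\|_2^2\le Cr^2F .
\end{equation}
Jensen's inequality gives $\int d|\nabla\rho_r|^2\le(1+Cr)\int d|\nabla\rho|^2$. Also $\rho_1\le\rho_r$ and $1-\rho_1^2\le(1-\rho_r^2)/(1-6\eta)$. Therefore $F(\rho_1)\le(1+C\eta)F$. By \eqref{Wb} and \eqref{osc},
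\[
\int W(x,\rho_1)\le\int W_\eta(x,\rho_r)\le\int W_\eta(x,\rho)+C\gamma^2\eta^{-1}rF^{1/2}\le\int W_\eta(x,\rho)+C\eta(\gamma^2+F).
\]

\smallskip\noindent{\it Step 2: the function $\psi$.} Let $V$ be the open $r$-neighborhood of $\{\rho_1>0\}$, and let $\phi$ be the maximizer for $T_L(V)$. Put
\[
\phi_r=j_r*(\phi\circ\Psi^{-1}),\qquad \psi=\chi_3(\rho)\,\phi_r .
\]
The support of $\phi_r$ lies within distance $3r$ of $\Psi(\{\rho_1>0\})$, so it is compact in $\omega$. Moreover $0\le\phi_r\le L$, $|\nabla\phi_r|\le CL/r$, and
\[
[\phi_r]\le(1+Cr)[\phi],\qquad \int\phi_r\ge(1-Cr)\int\phi,\qquad r\|\nabla\phi_r\|_2^2\le C[\phi]^2 .
\]

If $\rho_r(x)>6\eta$, then $\rho>5\eta$ on a subset of $B(\Psi(x),r)$ of area at least $c\eta r^2$. So each point of $Z=\supp\phi_r\cap\{\rho<4\eta\}$ has such a set within distance $4r$. By \eqref{osc}, $|Z|\le Cr^2\eta^{-3}F$. The difference $e=\phi_r-\psi$ vanishes outside $Z$, and so
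\[
\|e\|_2^2\le CL^2r^2\eta^{-3}F,\qquad \|\nabla e\|_2^2\le CL^2\eta^{-3}F .
\]
Since $L^2r=\eta^5$ and $\beta L\le K\kappa^2\eta^{-1/2}$, it follows that
\[
[e]^2+r\|\nabla e\|_2^2\le C\eta^2F,\qquad \beta\int e\le\beta L|Z|\le C\eta F .
\]
Hence $J(\psi)\ge T_L(V)-C\eta(T_L(V)+F)$, which gives
\begin{equation}\label{Slow}
S\ge(1-C\eta)\Big(F+\int W_\eta(x,\rho)+T_L(V)\Big).
\end{equation}
The first estimate in \eqref{reg2} follows.

\smallskip\noindent{\it Step 3: removing discs.} Take $x_1,\dots,x_N$ and $\hat V$ from Lemma~\ref{lem:punch}. Let $\hat\rho$ be the minimum of $\rho_1$ and the functions $(\kappa|x-x_i|-2)_+$. Since $r<1/\kappa$, the set $\hat V$ contains the $r$-neighborhood of $\{\hat\rho>0\}$.

We have $F(\hat\rho)\le F(\rho_1)+CN$ and $W(x,\hat\rho)\le W(x,\rho_1)$. For small $\eta$, the gain $cN/\eta$ in Lemma~\ref{lem:punch} exceeds $CN$. With Step 1 and \eqref{Slow}, this proves \eqref{reg1}. Finally, $N\le C\eta S$ and $\|\hat\rho-\rho\|_2^2\le C(\eta^2+r^2F+N/\kappa^2)$.
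\end{proof}

\subsection{The lower bound}
The screening of the parallel field is described, for $s>0$ and $|t|\le\frac12$, by
\[
\Pi(s,t)=1-\frac{\cosh st}{\cosh(s/2)},\qquad
w=\Pi-\frac{\Pi^2}2-\frac{(\partial_t\Pi)^2}{2s^2}=\frac12-(1-\Pi)^2+\frac1{2\cosh^2(s/2)} .
\]
Direct integration gives
\begin{equation}\label{Piint}
\int_{-1/2}^{1/2}2w\,dt=\int_{-1/2}^{1/2}\Big(\Pi^2+\frac{(\partial_t\Pi)^2}{s^2}\Big)dt=\Theta(s/2).
\end{equation}
Furthermore,
\begin{equation}\label{Pib}
\Pi+s|\partial_s\Pi|+s^{-2}(\partial_t\Pi)^2+|w|+s|\partial_sw|\le C\min\{1,s^2\}.
\end{equation}
For $s\le1$ this follows from Taylor's formula. For $s\ge1$ it follows from $1-\Pi\le2e^{-s(1/2-|t|)}$ and $|\partial_s\log(1-\Pi)|\le C(\frac12-|t|)$. Put $\mu=\min\{1,\eps/\lambda\}$, so that $\gamma=\lambda\mu|H'|$ and $\lambda\mu\le\eps$.

\begin{proof}[Proof of Proposition~\ref{prop:s}\,(i)]
Apply Lemma~\ref{lem:reg} to the vertical mean $\bar\varrho$ of $\varrho=|u|$, and put $\mathcal E=E+S$. We show that $S\le E+C\eta\mathcal E$. The claim then holds with $\rho=\hat\rho$, by \eqref{poinc}, \eqref{reg1} and \eqref{reg2}. We bound the three terms of $S$ in turn.

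\smallskip\noindent{\it Step 1: the modulus.} By \eqref{poinc}, $F(\bar\varrho)\le(1+C\kappa\eps)E_{\rm mod}$.

\smallskip\noindent{\it Step 2: the parallel field.} Take $y=\zeta_\eps\,\chi_1(\varrho)\,\Pi(s,t)$ with $s=\eps d\varrho/\lambda$. This vanishes on $\partial\Omega_\eps$ and where $\varrho\le\eta$, so \eqref{par} applies. Multiplying \eqref{par} by $\lambda^2|H'|$ and using Young's inequality,
\[
\Ein\ge\lambda^2|H'|^2\Big\langle y-\frac{y^2}2-\frac{\lambda^2|\nabla y|^2}{2\varrho^2}\Big\rangle .
\]
By \eqref{Pib},
\[
\lambda^2|H'|\frac{|\nabla y|}{\varrho}\le(1+C\eps)\,\lambda|H'|\,\zeta_\eps\chi_1(\varrho)\frac{|\partial_t\Pi|}{s}+C\gamma\eps\eta^{-2}\big(|\nabla\varrho|+|\nabla\zeta_\eps|+1\big).
\]
The first term on the right is at most $C\gamma$. The second has norm at most $C\gamma\eps\eta^{-2}(E^{1/2}+\eps^{-1/2})\le C\eta\,\mathcal E^{1/2}$. Since $(\zeta_\eps\chi_1)^2\le\zeta_\eps\chi_1$, we get
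\[
\Ein\ge\lambda^2|H'|^2\big\langle\zeta_\eps\chi_1(\varrho)\,w(\eps d\varrho/\lambda,t)\big\rangle-C\eta\mathcal E .
\]
By \eqref{Pib}, the integrand, including the factor $\lambda^2|H'|^2$, is bounded by $C\gamma^2$ and is Lipschitz in $\varrho$ with constant $C\gamma^2/\eta$. Replacing $\zeta_\eps$ by $1$ and $\varrho$ by $\bar\varrho$ thus costs at most $C\gamma^2\eps(1+\eta^{-1}E^{1/2})\le C\eta\mathcal E$. Now \eqref{Piint} yields
\[
\int_\omega W_\eta(x,\bar\varrho)\le\Ein+C\eta\mathcal E .
\]

\smallskip\noindent{\it Step 3: the perpendicular field.} Take $y=\chi_1(\varrho)\psi(x)$. By \eqref{reg2},
\[
\|\nabla y\|^2\le C\big(\|\nabla\psi\|_2^2+L^2\eta^{-2}E\big)\le C\mathcal E/r,\qquad \|\nabla y/\varrho\|\le\eta^{-1}\|\nabla y\| .
\]
The function $y$ differs from $\psi$ only where $\bar\varrho>3\eta$ and $\varrho<2\eta$. By \eqref{poinc}, this set has normalized measure at most $C\eps^2\eta^{-2}E$. Hence
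\[
[\psi-\bar y]^2\le CL\eps\eta^{-1}r^{-1/2}\mathcal E\le C\eta^2\mathcal E,\qquad
\beta\int(\psi-\bar y)\le C\beta L\eps^2\eta^{-2}E\le C\eta\mathcal E .
\]
In particular $[\bar y]^2\le C\mathcal E$ and $J(\psi)\le J(\bar y)+C\eta\mathcal E$. Now use \eqref{perp}, with $\sqrt{\eps+\Lambda}=\eta^7r^{1/2}$ and $\int\bar y\le C[\bar y]$:
\[
J(\bar y)\le2(1+C\eps)\Eout^{1/2}[\bar y]-[\bar y]^2+C\eta\mathcal E\le\Eout+C\eta\mathcal E .
\]
Adding the three steps finishes the proof.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:s}\,(ii)]
Write $M=M(\rho)$, and take $\hat\rho$ and $\hat V$ from Lemma~\ref{lem:reg}. Recall that $S\le M$. The modulus of $u$ will be $\rho_*=(\hat\rho-2\eta)_+/(1-2\eta)$, for which $F(\rho_*)\le(1+C\eta)F(\hat\rho)$. The required bound on $\|\rho_*-\rho\|$ follows from \eqref{reg2}.

\smallskip\noindent{\it Step 1: expelling the perpendicular field.} For a function $h$ on $\R^2$, let $a_h$ be the divergence-free field with $\curl a_h=h$. Then
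\[
\mathcal N(a_h)=\Lambda\int\big(|k|^{-1}+R\eps\big)|\hat h|^2 .
\]
The maximizer $\phi$ for $T(\hat V)$ satisfies $(-\Delta)^{1/2}\phi=1$ in $\hat V$ and $[\phi]^2=T(\hat V)$. Put $h_0=-H_3\,j_{r/2}*(-\Delta)^{1/2}\phi$. This function is smooth, $H_3+h_0=0$ within distance $r/2$ of $\{\hat\rho>0\}$, and
\[
\mathcal N(a_{h_0})\le(1+C\eps/r)\,\beta^2T(\hat V).
\]

\smallskip\noindent{\it Step 2: quantizing the flux.} Let $\{\vartheta_i\}$ be a smooth partition of unity on $\R^2$, made of lattice translates of one rescaled bump, with supports in closed discs $B_i$ of diameter $r/4$. Call $i$ \emph{active} if $B_i$ meets $\overline\omega$ and $\vartheta_i(H_3+h_0)\not\equiv0$.

An active disc lies at distance at least $r/4$ from $\{\hat\rho>0\}$. So $\hat\rho=0$ on a subset of $\omega$ of area at least $cr^2$ within distance $r/4$ of it. Since $|\{\hat\rho=0\}|\le CM/\kappa^2$, there are at most $CM/(\kappa r)^2$ active indices.

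For each active $i$, add $e_i\vartheta_i/\int\vartheta_i$ to $h_0$, where $|e_i|\le2\pi$ and $e_i+\int\vartheta_i(H_3+h_0)\in2\pi\Z$. The sum of the inactive pieces $\vartheta_i(H_3+h_0)$ vanishes near $\overline\omega$. Round its flux through each hole of $\omega$ in the same way, using a fixed bump supported in that hole.

We choose between rounding up and rounding down at random, independently, so that each correction has mean zero. (This is randomized rounding, as in \cite{RT}.) Since $\mathcal N$ is a quadratic form, all cross terms have mean zero. Each active index contributes at most $C\Lambda/r$, and each hole at most $C\Lambda$. As $\Lambda/(\kappa^2r^3)\le\eta^2$, some choice gives a function $h$ with
\begin{equation}\label{Nb}
\mathcal N(a_h)\le(1+C\eta)\beta^2T(\hat V)+C\eta^2M+Cn_\omega\Lambda .
\end{equation}

The winding number of a closed curve in $\{\hat\rho>0\}\cap\omega$ is constant on each active disc and on each hole, and it vanishes on the unbounded component of $\R^2\setminus\overline\omega$. So the circulation of $\frac12H_3x^\perp+a_h$ along the curve lies in $2\pi\Z$. Hence there is a smooth unimodular function $e^{i\varphi}$ on this set with $\nabla\varphi=\frac12H_3x^\perp+a_h$. Define $u=\rho_*e^{i\varphi}\in H^1(\omega;\C)$.

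\smallskip\noindent{\it Step 3: screening the parallel field.} Extend $\hat\rho$ to $\R^2$, with values in $[0,1]$ and $\|\nabla\hat\rho\|_2^2\le CM$. Let $\zeta=(1-\dist(x,\omega)/\sqrt\eps)_+$ and $s=\eps d\hat\rho/\lambda$, and let $\hat t$ be $t$ truncated to $[-\frac12,\frac12]$. Fix $\xi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Define
\[
\Xi=\zeta\,\chi_1(\hat\rho)\,d\int_0^{\hat t}\Pi(s,\tau)\,d\tau,\qquad
A=A\ex+a_h^\sharp-\big(\Xi\,\xi(\kappa z)+m\,\xi_0\big)\,(p,0).
\]
In the part of the film where $\rho_*>0$,
\[
A-\nabla\varphi=\Big(t-\int_0^t\Pi\Big)d\,(p,0)=-\frac{\partial_t\Pi}{s^2}\,d\,(p,0).
\]
Since $\rho_*\le\hat\rho$, we have throughout the film
\begin{equation}\label{kin}
|\nabla_Au|^2\le|\nabla\rho_*|^2+\lambda^2|H'|^2\,(\partial_t\Pi)^2/s^2,
\end{equation}
where the last term is read as zero if $s=0$. Next,
\[
\curl A-H=\curl a_h^\sharp-\mathbf 1_{\{|t|<1/2\}}\,\zeta\,\chi_1(\hat\rho)\,\Pi\,(H',0)+\mathcal R .
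\]
The middle term comes from $\partial_z\Xi$, and $\mathcal R$ collects the other derivatives of $\Xi\,\xi(\kappa z)+m\xi_0$. By \eqref{Pib}, on the support of $\zeta$,
\[
|\Xi|\le C\mu^2,\qquad |\nabla'\Xi|\le C\mu^2\big(\eta^{-1}|\nabla\hat\rho|+|\nabla\zeta|+1\big).
\]
Also $\Lambda|p|^2\mu^2=\eps\gamma^2$ and $\Lambda|p|^2\le(\eps+\Lambda)\gamma^2$. Using $\gamma^2\le C\min\{\kappa^2,M\}$, we find
\[
\Lambda\int|\mathcal R|^2\le C\eps\gamma^2\Big(\frac{\eta^{-2}M+\eps^{-1/2}}{\kappa}+\kappa\Big)+C(\eps+\Lambda)\gamma^2\le C\eta^2M .
\]

The first two terms of $\curl A-H$ are pointwise orthogonal, because $\curl a_h^\sharp$ is vertical in $\Sigma$. The part of the middle term lying over $\R^2\setminus\omega$ has energy at most $C\sqrt\eps\,\gamma^2$. By \eqref{Piint}, its remaining part and the last term of \eqref{kin} together contribute at most $\int_\omega W(x,\hat\rho)$. With \eqref{N} we obtain
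\[
E(u,A)\le(1+C\eta)\Big(F(\hat\rho)+\int_\omega W(x,\hat\rho)+\mathcal N(a_h)\Big)+C\eta M .
\]
Now use \eqref{Nb} and \eqref{reg1}, and pass to the Coulomb gauge.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,(ii)]
Since $\kappa\Lambda\le1$, Theorem~\ref{thm:super} gives a $K$ such that both infima equal $\frac{\kappa^2}4\int_\omega d$ whenever $\gamma>K\kappa$ or $\beta>K\kappa^{3/2}$. In the remaining case apply Proposition~\ref{prop:s}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $M^{(n)}$ be the functional $M$ with the $n$-th parameters. By dominated convergence, $M^{(n)}(\rho)\to M_\ell(\rho)$. So Proposition~\ref{prop:s}\,(ii) supplies recovery sequences.

For a sequence of bounded energy, the functions $\rho_n$ of Proposition~\ref{prop:s}\,(i) are bounded in $H^1(\omega)$. Along a subsequence they converge weakly and a.e.\ to some $\rho$, which proves (i). The term $F$ is weakly lower semicontinuous. The term with $W$ is handled by \eqref{Wl} and Fatou's lemma on $\{\rho>0\}$.

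It remains to show that $\liminf\mathcal T(\rho_n)\ge\mathcal T(\rho)$. Let $s>0$, and let $\phi\in\dot H^{1/2}$ be bounded and vanish outside $\{\rho>s\}$. Extend $\tau_n=\min\{1,(2\rho_n/s-1)_+\}$ to a sequence bounded in $H^1(\R^2)$, with values in $[0,1]$ and supports in a fixed ball. A subsequence converges a.e.\ and in $H^{1/2}$ to some $\tau$, with $\tau=1$ on $\{\rho>s\}$. The double integral formula for $[\,\cdot\,]$ and dominated convergence give $\tau_n\phi\to\phi$ in $\dot H^{1/2}$. As $\tau_n\phi$ vanishes outside $\{\rho_n>s/2\}$, we get $\liminf\mathcal T(\rho_n)\ge2\int\phi-[\phi]^2$. Take the supremum over $\phi$ and $s$.
\end{proof}

\section{Supercritical case}

For a fixed sample, Giorgi and Phillips \cite{GP} showed that strong fields destroy superconductivity. We need a version for minimizers that is uniform in the parameters.

\begin{theorem}\label{thm:super}
There is a constant $K=K(\omega,f,g,\kappa_0)$ with the following properties.
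\begin{enumerate}
\item[(i)] Let $\kappa\eps\le c$. If $\gamma\ge K\kappa$ or $\beta\ge K(\kappa^{3/2}+\sqrt\Lambda\,\kappa^2)$, then the normal state $(0,A\ex)$ is the only admissible minimizer of $E$.
\item[(ii)] If $\gamma\ge K\kappa$, the normal state minimizes $P$ and $M$. If $\beta\ge K\kappa^{3/2}$, it minimizes $M$.
\item[(iii)] Fix $\kappa$, and let $\eps_n\to0$ and $\gamma_n+\min\{1,\sqrt{\Lambda_n}\}|H_{3,n}|\to\infty$. Then every admissible sequence of bounded energy satisfies $\|u_n\|\to0$. The $\Gamma$-limit equals $\frac{\kappa^2}4\int_\omega d$ at $u=0$, and $+\infty$ elsewhere.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N=\|u\|^2$ and $Q=\|\nabla\varrho\|^2+2\Ein+2\Eout$. We claim that, for $k\ge\kappa_0$ with $k\eps\le c$,
\begin{equation}\label{claim}
N>0\ \text{ and }\ Q\le k^2N\qquad\Longrightarrow\qquad \gamma\le Ck\ \text{ and }\ \beta\le C(k^{3/2}+\sqrt\Lambda\,k^2).
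\end{equation}
On a Lipschitz domain, $\int_{\{\zeta_s<1\}}w^2\le Cs\|w\|_2(\|w\|_2+\|\nabla w\|_2)$. Apply this to $\varrho$ at each fixed $t$, with $s=c_1/k$ and $c_1$ small. For $\zeta=\zeta_s$ we get $\langle\zeta\varrho^2\rangle\ge N/2$.

First take $y=\zeta(1-4t^2)\varrho^2$. The inequality $\int\varrho^2dt\le C\int\big((1-4t^2)\varrho^2+|\partial_t\varrho|^2\big)dt$ gives $\langle y\rangle\ge cN-C\eps^2k^2N\ge cN$. Also $\|\nabla y/\varrho\|\le C\eps^{-1}N^{1/2}$ and $\|y\|\le N^{1/2}$. So \eqref{par} yields $|H'|\le Ck(\eps^{-1}+\lambda^{-1})$, that is, $\gamma\le Ck$.

Next take $y=\zeta\varrho^2$. Then $\int\bar y$ is comparable to $N$, and
\[
\|\nabla y/\varrho\|\le CkN^{1/2},\qquad [\bar y]^2\le\|\bar y\|_2\|\nabla\bar y\|_2\le CkN .
\]
So \eqref{perp} yields $\beta\le Ck^{3/2}+C\sqrt{\eps+\Lambda}\,k^2$. Since $k\eps\le1$, this proves \eqref{claim}.

(i) We have $E(u,A)-E(0,A\ex)\ge\frac12(Q-\kappa^2N)$. A minimizer with $u\not\equiv0$ would therefore satisfy $Q\le\kappa^2N$, contradicting \eqref{claim} with $k=\kappa$.

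(ii) For $P$, the claim follows from $d^2|p|^2/12\ge\kappa^2$, which holds because $|p|\ge\gamma$. Suppose $M(\rho)<M(0)$, and put $N=\|\rho\|^2>0$. Then
\[
\|\nabla\rho\|^2+\int_\omega W(x,\rho)+\beta^2\mathcal T(\rho)\le C\kappa^2N .
\]
By \eqref{Wb}, $\gamma\le C\kappa$. The function $y=\zeta\rho^2$, with $\zeta$ as above for $k=\kappa$, is the limit in $H^1_0(\omega)$ of $\zeta(\rho-s)_+^2$ as $s\to0$. Hence $\mathcal T(\rho)\ge(\int y)^2/[y]^2\ge cN/\kappa$, and so $\beta\le C\kappa^{3/2}$.

(iii) If the energies are bounded and $\|u_n\|\ge c_2>0$ along a subsequence, then $Q\le k^2N$ for a fixed $k$. By \eqref{claim}, $\gamma_n+\min\{1,\sqrt{\Lambda_n}\}|H_{3,n}|$ is then bounded, a contradiction. The $\Gamma$-liminf inequality follows from the potential term, and the normal state is a recovery sequence.
\end{proof}

\end{document}
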